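# Minimum Latency Tours from Minimum Spanning Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

The minimum latency problem asks for a tour of $n$ points in a metric space that minimizes the sum of the arrival times. Blum, Chalasani, Coppersmith, Pulleyblank, Raghavan and Sudan proved that it can be approximated in polynomial time within a constant factor, namely 144, which they then reduced to 72. We give a short, self-contained proof of their theorem with the constant 16. The algorithm computes fewer than $n$ minimum spanning trees and walks around some of them. The analysis uses no prize-collecting subroutine, no Lagrangian relaxation and no linear program. The same tour is within a factor of 4 of the shortest traveling salesman tour. A standard refinement lowers the constant for latency to 7.19.

## 1. Introduction

Suppose that a repairman leaves a depot to call on a number of customers, and wants their average wait to be short. The problem he faces is the following.

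> We have $n$ points, one of which is the starting point $r$, and nonnegative symmetric distances $d$ obeying the triangle inequality. A *tour* is a closed walk from $r$ through all the points. The *latency* $\ell(v)$ of a point $v$ is the distance walked before $v$ is first reached. Find a tour whose *total latency* $\sum_v \ell(v)$ is smallest.

We call such a tour a minimum latency tour, or MLT. Skipping repeated visits increases neither a latency nor the length of the tour, so we allow such visits freely.

For the traveling salesman problem (TSP), a walk around one minimum spanning tree is already a 2-approximation. For latency this walk can be very poor, since it may serve a remote point before a large nearby cluster. The usual remedy is to walk around several trees of geometrically increasing length. The difficulty lies in deciding which points these trees should span.

Blum *et al.* [4] made this decision with the Goemans–Williamson algorithm for the prize-collecting TSP [9], and obtained the factors 144 and 72 (their Theorems 6 and 6′). The factor was reduced by Goemans and Kleinberg [8], by Archer, Levin and Williamson [1], and by Chaudhuri *et al.* [6], whose 3.59 is the best we know of (see [11] for a recent account). All of these proofs rest on primal–dual algorithms for prize-collecting problems.

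Other routes to a constant factor have since been found. Chakrabarty and Swamy [5] round a time-indexed linear program with exponentially many cut constraints, using the integrality gap of the TSP relaxation. Post and Swamy [13] use a theorem on packing arborescences. Dezfuli *et al.* [7] replace that theorem by an elementary recursive algorithm, which shortcuts vertices and contracts cycles. Their prize-collecting algorithm must still be combined with a search for Lagrange multipliers, interpolation between pairs of trees, and a concatenation argument.

### 1.1. Our Results

We show that ordinary minimum spanning trees are enough. Root such a tree at $r$, and call the length of the edge from a point to its parent the *share* of that point. Give every point other than $r$ weight 1. Subtract a multiple of the shares from the weights until some weight vanishes, discard the points of weight zero, and repeat with a new tree. If the $k$th tree has length $M_k$ and the $k$th multiplier is $\theta_k$, then

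$$\frac12\sum_k \theta_k M_k^2 \;\le\; \text{total latency of the MLT} \;\le\; 8\sum_k \theta_k M_k^2 .$$

The left inequality comes from one edge exchange (Section 2). The right inequality comes from a geometric series and holds for an explicit tour (Section 3.1). Together they give a 16-approximation (Section 3.2). The whole proof consists of Lemmas 1–3 and one displayed calculation. The only outside fact it needs is that a minimum spanning tree can be found in $O(n^2)$ steps.

We then improve the constant to 7.19. In Section 3.3 we also recover Theorem 7 of [4], on the time-dependent TSP, with 16 in place of 144. We do not match the factor of [6].

Each ingredient has a history. The shares are Bird's cost allocation, and inequality (1) below follows from the known fact that this allocation lies in the core of the spanning tree game [3, 10]. Summing such inequalities to get a square is standard in single-machine scheduling [14]. The subtraction of weights is the local-ratio technique of Bar-Yehuda and Even [2], and the geometric concatenation of trees is from [4].

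The closest earlier argument is that of Mastrolilli *et al.* [12] for concurrent open shop scheduling. They repeatedly subtract from the job weights a multiple of the processing times on the most loaded machine, and schedule last a job whose weight vanishes. Our observation, which we have not found in the literature, is that Bird's shares can play the role of these processing times.

## 2. A Lower Bound

Let $V$ be the set of points other than $r$. Points at distance zero from $r$ can be visited first at no cost. We therefore assume that there are none, and that $V$ is nonempty.

**Definition:** For a nonempty set $S\subseteq V$, fix a minimum spanning tree of $S\cup\{r\}$ and root it at $r$. We call it the *tree of $S$*. The *share* $a(v)$ of a point $v\in S$ is the length of the edge from $v$ to its parent. Points of $V\setminus S$ have share 0.

The shares add up to the length of the tree, which is positive.

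**Lemma 1:** *If the tree of $S$ has length $M$ and shares $a$, then every tour satisfies*

$$\sum_{v\in V} a(v)\,\ell(v)\;\ge\; \frac{M^2}{2}.$$

**Proof:** Let $v_1,\dots,v_s$ be the points of $S$ in the order in which the tour first reaches them, and let $v_0=r$. Fix $i$. For each $j=1,\dots,i$, remove from the tree the edge from $v_j$ to its parent, and put in an edge from $v_j$ to $v_{j-1}$.

Every point of $S$ is still connected to $r$: its old path toward $r$ is intact until it first meets $\{v_0,\dots,v_i\}$, and from there the new edges lead to $r$. Since the tree was minimum, the new edges are at least as long in total as the removed ones. With the triangle inequality, this gives

$$\ell(v_i)\;\ge\;\sum_{j=1}^{i} d(v_{j-1},v_j)\;\ge\;\sum_{j=1}^{i} a(v_j). \tag{1}$$

Multiplying by $a(v_i)$ and summing over $i$, we get

$$\sum_{i=1}^s a(v_i)\,\ell(v_i)\;\ge\;\sum_{1\le j\le i\le s}a(v_i)\,a(v_j)\;\ge\;\frac12\Big(\sum_{i=1}^s a(v_i)\Big)^2=\frac{M^2}{2}. \qquad\square$$

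## 3. Approximation Algorithms

Lemma 1 bounds a weighted total latency, the weights being the shares of one tree. For these weights, any tour that reaches all of $S$ within distance $8M$ costs at most $8M^2$, and so is a 16-approximation. We first build one tour that does this for every set in a nested family. We then find a nested family whose shares combine to give every point weight 1.

### 3.1. Touring nested trees

A *chain* is a sequence of nonempty sets $V=S_1\supseteq S_2\supseteq\dots\supseteq S_m$. We write $T_k$ for the tree of $S_k$, $M_k$ for its length, and $a_k$ for its shares. The trees need not have edges in common, and their lengths need not decrease.

**Lemma 2:** *Given a chain and its trees, we can construct in $O(mn)$ steps a tour of length at most $4M_1$ in which $\ell(v)\le 8M_k$ for all $k$ and all $v\in S_k$.*

**Proof:** Mark $T_1$. Scan $T_2,\dots,T_m$ in order, and mark a tree if it is less than half as long as the most recently marked one. The tour traverses the marked trees from shortest to longest, each in depth-first fashion from $r$ back to $r$. It finishes a marked tree $T_j$ after walking at most

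$$2\,(M_j+M_j/2+M_j/4+\cdots)=4M_j .$$

Its last tree is $T_1$, so it visits every point and has length at most $4M_1$.

Given $k$, let $j$ be the largest marked index with $j\le k$. Then $S_k\subseteq S_j$. Also $M_j\le 2M_k$, because either $j=k$ or $T_k$ was compared with $T_j$ and left unmarked. Thus every point of $S_k$ has latency at most $4M_j\le 8M_k$. □

### 3.2. A 16-approximation for metric spaces

**Lemma 3:** *With fewer than $n$ minimum spanning tree computations, we can find a chain $S_1,\dots,S_m$, with $m<n$, and numbers $\theta_1,\dots,\theta_m>0$ such that*

$$\sum_{k=1}^m\theta_k\,a_k(v)=1\qquad\text{for every } v\in V. \tag{2}$$

**Proof:** Start with $w(v)=1$ for all $v\in V$. For $k=1,2,\dots$, as long as $w$ is not identically zero, let $S_k=\{v: w(v)>0\}$, compute the shares $a_k$ of its tree, and set

$$\theta_k=\min_{v:\,a_k(v)>0}\frac{w(v)}{a_k(v)},\qquad w\leftarrow w-\theta_k a_k .$$

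The minimum exists because $M_k>0$. In each round the weights stay nonnegative, zero weights stay zero, and at least one more weight becomes zero. Hence the sets form a chain, and $w=0$ after at most $n-1$ rounds. At that point the total subtracted from each weight is 1, which is (2). □

**Theorem 4:** *In every metric space, the MLT can be approximated within a factor of 16 by a deterministic polynomial-time algorithm that uses $O(n^3)$ arithmetic operations.*

**Proof:** Apply Lemma 2 to the chain of Lemma 3. The spanning tree computations take $O(n^3)$ steps and the rest takes $O(n^2)$. Let $\ell$ denote the latencies in the resulting tour, and $\ell^*$ those in an MLT. Using in turn (2), Lemma 2, Lemma 1 and (2) again,

$$\sum_v \ell(v)=\sum_k\theta_k\sum_{v\in S_k} a_k(v)\,\ell(v)\;\le\; 8\sum_k\theta_kM_k^2\;\le\;16\sum_k\theta_k\sum_{v\in S_k} a_k(v)\,\ell^*(v)=16\sum_v\ell^*(v).\qquad\square$$

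**Comment:** The numbers involved have polynomially many bits. Indeed, scale the distances to be integers. The weights stay in $[0,1]$, and each round multiplies a common denominator for them by a single distance, namely the share $a_k(v)$ of a point attaining the minimum.

This completes the proof of the theorem of [4]. A better constant follows from the same chain if we replace Lemma 2 by the method of Goemans and Kleinberg [8], which chooses the scale and the directions of traversal at random.

**Theorem 4′:** *In every metric space, the MLT can be approximated within a factor of 7.19 in deterministic polynomial time.*

**Proof:** Take the chain of Lemma 3. Let $c=3.6$ and $b=c^U$, with $U$ uniform in $[0,1)$. Call the numbers $bc^j$, for $j\in\mathbb Z$, *budgets*. For a budget $B\ge\min_k M_k$, let $T(B)$ be the tree of smallest index among those of length at most $B$. Go through these budgets in increasing order, traversing $T(B)$ unless it has been traversed already, and stop after $T_1$. Each depth-first round trip is walked forward or backward according to a fair coin.

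Fix $k$ and $v\in S_k$, and let $B$ be the smallest budget with $B\ge M_k$. The tree $T(B)$ has index at most $k$, so it contains $v$. The trees traversed before it belong to distinct budgets below $B$, so its round trip begins after a distance of at most

$$2\,(B/c+B/c^2+\cdots)=\frac{2B}{c-1}.$$

This round trip has length at most $2B$. On average over its two directions, it therefore reaches $v$ within a further distance $B$. Finally, $\log_c(B/M_k)$ is uniform in $[0,1)$, so $\mathbf E[B]=M_k(c-1)/\ln c$. Hence

$$\mathbf E[\ell(v)]\;\le\;\frac{c+1}{c-1}\,\mathbf E[B]\;=\;\frac{c+1}{\ln c}\,M_k\;<\;3.592\,M_k .$$

The calculation in Theorem 4, with 3.592 in place of 8, bounds the expected total latency by 7.19 times the optimum.

It remains to remove the randomness. For fixed $b$, the directions affect neither the time at which a round trip begins nor the set of points it is the first to visit. We may therefore choose the better direction for each trip separately. Moreover, if $b$ is decreased until some budget first equals some $M_k$, then the sequence of trees does not change. The set of budgets is now $\{M_kc^j: j\in\mathbb Z\}$, so it suffices to try $b=M_1,\dots,M_m$ and keep the best tour. Each trial examines only budgets between $\min_k M_k$ and $cM_1$, and their number is polynomial in the input size. □

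### 3.3. Approximating length and latency together

The tour of Theorem 4 is also short. It therefore serves for the following mixed objective, which was studied in [4].

> In the *positive-linear time-dependent TSP* we are also given numbers $\alpha,\beta>0$. A tour must visit each point once, and if its edges are $e_1,\dots,e_n$ in order, then it costs $\sum_{i=1}^n(\alpha(n-i)+\beta)\,d(e_i)$. Find a tour of least cost.

**Theorem 5:** *In every metric space, the positive-linear time-dependent TSP can be approximated within a factor of 16 in polynomial time. One tour achieves this for all $\alpha$ and $\beta$.*

**Proof:** The edge $e_i$ contributes to the latencies of exactly $n-i$ points. The cost of a tour is thus $\alpha$ times its total latency plus $\beta$ times its length. Take the tour of Theorem 4 and skip repeated visits. Its total latency is at most 16 times that of any tour. By Lemma 2 its length is at most $4M_1$. This is at most 4 times the length of any tour, since every tour contains a spanning tree. Adding the two bounds with coefficients $\alpha$ and $\beta$ proves the theorem. □

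## 4. Conclusion

A constant-factor approximation to the MLT can be obtained without approximating any prize-collecting problem. It is enough to write the weights of the points as a positive combination of the shares of nested spanning trees. The argument applies unchanged to a weighted sum of latencies with arbitrary positive weights: one starts Lemma 3 from those weights instead of from 1.

The constant in Theorem 4′ is the product of about 3.59, from concatenating the trees, and 2, from Lemma 1. The latter cannot be improved in the lemma as stated. For the points $1,\dots,s$ on the line with $r=0$, every share is 1, the tree has length $s$, and the MLT has total latency $s(s+1)/2$. We do not know whether an equally short argument can reach the factor 3.59 of [6].
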